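\documentclass{article}

\usepackage{amsthm, amsmath, amssymb, enumitem, hyperref}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=30mm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{introtheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mtilde}{\widetilde{M}}
\newcommand{\Stilde}{\widetilde{S}}
\newcommand{\Ftilde}{\widetilde{F}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1:}}

\title{Rigidity of coarsely minimal Reeb flows\\ without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

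\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Bramham and de Pooter \cite{BdP}: over a closed negatively curved manifold, every coarsely minimal Reeb flow is orbitally semi-conjugate to the geodesic flow, and the semi-conjugacy is a homeomorphism exactly when the Reeb flow is divergent. The Floer homology of the original proof is replaced by Brouwer's fixed point theorem, applied to the gradient flow of a discrete action functional. Otherwise we need only basic facts about ordinary differential equations and negative curvature.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Description of the main result}

Let $(M,g)$ be a closed Riemannian manifold with negative sectional curvature. By a theorem of Gromov \cite{Gromov}, which has its roots in work of Morse \cite{Morse}, the geodesic flow is independent of the choice of such a metric up to orbital equivalence. Knieper \cite{Knieper} treats metrics without conjugate points. Bramham and de Pooter \cite{BdP} recently carried this rigidity over to Reeb flows on fiberwise star-shaped hypersurfaces $S\subset T^*M$, whose fibers need not be convex.

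Their result involves two conditions, both recalled in Section \ref{S:defs}. Roughly, the flow is \emph{coarsely minimal} if every piece of a trajectory becomes an action minimizing Reeb chord after a bounded adjustment of its ends. It is \emph{divergent} if no two trajectories in the universal cover accompany each other in both the future and the past.

\begin{introtheorem}[Bramham--de Pooter]\label{T:intro}
If the Reeb flow on $S$ is coarsely minimal, then there is a continuous surjection $F$ from $S$ to the unit tangent bundle $S_gM$ which maps each Reeb orbit monotonically onto an orbit of the geodesic flow. The map $F$ is a homeomorphism exactly when the Reeb flow is divergent.
\end{introtheorem}

The purpose of this article is to prove this by elementary means. The full statement is Theorem \ref{T:main} below, which is \cite[Theorem 6.1]{BdP}. No result of \cite{BdP} is used.

Coarse minimality compares a Reeb chord only with other Reeb chords, so it says little until one knows that short chords exist. The main difficulty is therefore to join any two distinct points $x,y$ of the universal cover by a Reeb chord whose action is at most a constant times $d(x,y)$. For convex fibers one can minimize a Finsler length. For general fibers the estimate is obtained in \cite[Proposition 4.3]{BdP} from the continuation isomorphism in Lagrangian Floer homology. Related results on chords between two fibers are due to Macarini and Schlenk \cite{MS}, Entov and Polterovich \cite{EP}, and Ganor \cite{Ganor}; these also rest on holomorphic curves. Our main observation is that the estimate follows in about a page from Brouwer's theorem.

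The techniques involved are classical. Lemma \ref{L:saddle} is a finite-dimensional form of Rabinowitz's saddle point theorem \cite{Rabinowitz}. The closest precedent we know for our use of it is due to Felmer \cite{Felmer}, who applied that theorem on finite time intervals to Hamiltonians periodic in $q$ and superlinear in $p$. Hofer and Viterbo \cite{HV} used minimax methods in cotangent bundles. Discretizing the Hamiltonian action is Chaperon's idea of broken geodesics \cite{Chaperon}, see also \cite{Gole}, and the sum we use is the standard discrete action \cite{RS,LZ}. The geometric half of the proof is a condensed version of the Morse--Gromov scheme that is also followed in \cite{BdP}. In particular the averaging in Section \ref{S:main} is Gromov's \cite{Gromov}; compare \cite{Knieper} and \cite[Section 10]{FL}.

\subsection{Outline of the proof}

The first step is the chord estimate (Section \ref{S:chords}). In normal coordinates the universal cover is $\R^n$, so the action $\int p\,dq-H\,dt$ can be replaced by a Riemann sum $f(\bq,\bp)$. This function vanishes when $\bp=0$, and it is at most a constant times $d(x,y)^2$ when $\bq$ runs along the geodesic from $x$ to $y$. By Brouwer's theorem the gradient flow cannot push the second of these affine subspaces off the first. This produces a critical point with the same upper bound. Critical points are Euler polygons for Hamilton's equations, and a subsequence of them converges to the desired chord. There is no need to smooth $H$ or to assume non-degeneracy.

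The second step is shadowing. The chord estimate and coarse minimality make the projected Reeb trajectories uniform quasi-geodesics (Section \ref{S:QG}). Hence each of them follows a unique oriented geodesic, and every geodesic is followed by one of them (Section \ref{S:shadow}). We include the short proof of the case of Morse's Lemma that is needed. The boundary at infinity plays no role.

The third step defines $F$ (Section \ref{S:main}). We project a long piece of the trajectory of $z$ to its geodesic, and let $F(z)$ be the tangent vector at the center of mass of the projection. This is a closed condition on the pair $(z,F(z))$, which gives continuity.

\subsection{A word on notation}

Throughout, $M$ is connected and has dimension $n\geq2$. Multiplying $g$ by a constant only rescales time in the geodesic flow, so we assume that the sectional curvatures are at most $-1$. We work on the universal cover $\Mtilde$, with distance $d$ and Hausdorff distance $d_H$. The lift of $S$ is $\Stilde\subset T^*\Mtilde$. Other lifted objects keep their names, in particular the Reeb flow $\phi^t_S$ and the geodesic flow $\phi^t_g$. All bundle projections are called $\pi$. For $z\in\Stilde$ and $v\in S_g\Mtilde$ we write
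\[
\gamma_z(t):=\pi\big(\phi^t_S(z)\big),\qquad c_v(t):=\pi\big(\phi^t_g(v)\big).
\]
The symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are Euclidean, and $\|\cdot\|$ is the norm given by $g$ on vectors and covectors.

\section{Basic notions}

\subsection{Reeb flows and $2$-homogeneous Hamiltonians}

A smooth closed hypersurface $S\subset T^*M$ is \textbf{fiberwise star-shaped} if it avoids the zero section and each ray $\{(q,sp)\mid s>0\}$, $p\neq0$, crosses it once and transversally. Then $S=H^{-1}(1/2)$ for a unique function $H$ with $H(q,sp)=s^2H(q,p)$ for $s\geq0$. The Reeb flow of the contact form $p\,dq|_S$ is the restriction to $S$ of the flow of $X_H=(\partial_pH,-\partial_qH)$.

Off the zero section $H$ is smooth and positive. By homogeneity, its first derivatives tend to zero at the zero section and its second derivatives stay bounded there. So $H$ is $C^1$ with locally Lipschitz derivative. Homogeneity also shows that if $(q(t),p(t))$ is a trajectory of $X_H$ on which $H=\ell^2/2$ with $\ell>0$, then
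\begin{equation}\label{E:rescale}
t\mapsto\big(q(t/\ell),\,p(t/\ell)/\ell\big)
\end{equation}
is a Reeb trajectory. As $S$ is compact, we can fix $A\geq1$ such that
\begin{equation}\label{E:A}
\|p\|\leq A\sqrt{2H(q,p)}\quad\text{on }T^*\Mtilde,\qquad\quad \|\dot\gamma_z\|\leq A\quad\text{for all }z\in\Stilde.
\end{equation}

\subsection{Coarse minimality and divergence}\label{S:defs}

Let $x,y\in\Mtilde$. A \textbf{Reeb chord from $x$ to $y$} is a piece of trajectory $\phi_S^t(z)$, $a\leq t\leq b$, with $a<b$, $\gamma_z(a)=x$ and $\gamma_z(b)=y$. We denote it by $\gamma_z|_{[a,b]}$. Its \textbf{action} is $b-a$, and it is \textbf{minimizing} if no Reeb chord from $x$ to $y$ has smaller action. Down in $S$, this is minimality among the Reeb chords with the same end fibers and the same relative homotopy class in $M$. So the following agrees with \cite[Definitions 2.3 and 2.4]{BdP}.

\begin{definition}\label{D:CM}
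The Reeb flow is \textbf{coarsely minimal} if there is $T\geq0$ with the following property. For all $z\in\Stilde$ and $s<t$, some chord $\gamma_z|_{[s',t']}$ with $|s-s'|\leq T$ and $|t-t'|\leq T$ is minimizing.
\end{definition}

\begin{definition}\label{D:div}
Two points $z,z'\in\Stilde$ are \textbf{bi-asymptotic} if
\[
d_H\big(\gamma_z(I),\gamma_{z'}(I)\big)<\infty\qquad\text{for both }I=[0,\infty)\text{ and }I=(-\infty,0].
\]
The Reeb flow is \textbf{divergent} if bi-asymptotic points always lie on the same trajectory in $\Stilde$.
\end{definition}

\begin{remark}
Divergence is described only briefly in \cite[Section 1.1]{BdP}. We have spelled out the sense in which it is used in \cite[Section 1.2 and Proposition 5.2]{BdP}, where it means that distinct Reeb trajectories in $\Stilde$ are shadowed by distinct trajectories of the geodesic flow. Thus the condition concerns all pairs of lifts, and the direction of time counts, so that a geodesic and its reverse do not violate it. In Section \ref{S:main} we check that Definition \ref{D:div} is indeed equivalent to injectivity of the shadowing map.
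\end{remark}

\subsection{Projection onto a geodesic}

For $v\in S_g\Mtilde$, each $x\in\Mtilde$ has a unique nearest point on $c_v(\R)$, and the distance to $c_v(\R)$ is a convex function of $x$ \cite[II.2.4 and II.2.5]{BH}. We write $c_v(h_v(x))$ for the nearest point and $r_v(x)$ for the distance. By uniqueness, $h_v(x)$ and $r_v(x)$ are continuous in $(v,x)$. Replacing $v$ by $\phi^s_g(v)$ or by $-v$ leaves $r_v$ unchanged and turns $h_v$ into $h_v-s$ or $-h_v$ respectively. We use three standard facts.

\begin{enumerate}[label=(P\arabic*)]
\item $d(x,x')\leq r_v(x)+|h_v(x)-h_v(x')|+r_v(x')$.
\item The function $h_v$ is smooth, and $\|dh_v\|\leq1/\cosh r_v$.
\item If $r_v$ is bounded along $c_w$, then $c_w(t)=c_v(s\pm t)$ for some $s\in\R$ and some choice of sign.
\end{enumerate}

Here (P1) is the triangle inequality. For (P2), recall that the normal exponential map of $c_v$ is a diffeomorphism onto $\Mtilde$. Along a unit speed perpendicular to $c_v$ the function $h_v$ is constant, and every normal vector is the value $J(r)$ of a normal Jacobi field with $J(0)=dh_v(J(r))\,\dot c_v$ and $J'(0)\perp\dot c_v$. The curvature bound gives $\|J\|''\geq\|J\|$ where $J\neq0$, hence $\|J(r)\|\geq\|J(0)\|\cosh r$. For (P3), the bounded convex function $r_v\circ c_w$ is a constant $r$. Then (P1) and (P2) give $t\leq2r+t/\cosh r$ for all $t>0$, so $r=0$.

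\section{A discrete action functional for pairs of fibers}\label{S:chords}

This section proves the chord estimate. Coarse minimality is not assumed.

\begin{proposition}\label{P:chord}
For all distinct $x,y\in\Mtilde$ there is a Reeb chord from $x$ to $y$ with action at most $A\,d(x,y)$.
\end{proposition}

\subsection{A saddle point lemma}

\begin{lemma}\label{L:saddle}
Let $f:\R^k\times\R^l\to\R$ be a $C^1$ function with locally Lipschitz gradient. Suppose that $f(\cdot,0)=0$, and that $f(\bar\bq,\cdot)\leq E$ for some $\bar\bq\in\R^k$ and $E\geq0$. Then there is a sequence along which $f\leq E$ and $\nabla f\to0$.
\end{lemma}

\begin{proof}
Otherwise $|\nabla f|\geq\epsilon>0$ on $\{f\leq E\}$. The vector field $-\nabla f/(1+|\nabla f|)$ is locally Lipschitz and has norm less than $1$, so it has a global flow $\psi^s$. In forward time this flow preserves $\{f\leq E\}$, and there it decreases $f$ at rate at least $\epsilon^2/(1+\epsilon)$. Hence for some $s>0$ the function $f$ is negative at all the points
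\[
\big(Q(\bp),P(\bp)\big):=\psi^s(\bar\bq,\bp),\qquad\bp\in\R^l.
\]
Since $f(\cdot,0)=0$, the map $P$ has no zero. But $|\bp-P(\bp)|\leq s$, so $\bp\mapsto\bp-P(\bp)$ maps the closed ball of radius $s$ about $0$ continuously to itself. By Brouwer's theorem it has a fixed point, which is a zero of $P$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{P:chord}}

Identify $\Mtilde$ with $\R^n$ by normal coordinates at $x$, and $T^*\Mtilde$ with $\R^n\times\R^n$ accordingly. Then $x=0$, $d(x,q)=|q|$, and $t\mapsto ty$ is a geodesic of speed $|y|$. Put $L:=A|y|$. For a covector $p$ at the point $ty$, \eqref{E:A} gives $\langle p,y\rangle\leq\|p\|\,|y|\leq L\sqrt{2H(ty,p)}$. Therefore
\begin{equation}\label{E:line}
\langle p,y\rangle-H(ty,p)\leq L^2/2\qquad\forall\,t\in[0,1],\ p\in\R^n.
\end{equation}

To have uniform bounds in these coordinates we modify $H$ far away. Let $\beta:\R^n\to\R^n$ be a smooth compactly supported map which is the identity on the ball $U:=\{|q|<AL+1\}$. This ball contains the segment from $0$ to $y$. Set
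\[
K(q,p):=H(\beta(q),p).
\]
Then $K$ is $2$-homogeneous in $p$ and has locally Lipschitz gradient. By homogeneity and compactness there is $C>0$ such that everywhere
\begin{equation}\label{E:K}
|p|^2/C\leq K\leq C|p|^2,\qquad|\partial_pK|\leq C|p|,\qquad|\partial_qK|\leq CK.
\end{equation}

\step{1} We find a critical point of the discrete action.

Fix $N\geq2$ and put $q_0:=0$, $q_N:=y$. For $\bq=(q_1,\dots,q_{N-1})$ and $\bp=(p_1,\dots,p_N)$ with entries in $\R^n$ define
\[
f(\bq,\bp):=\sum_{i=1}^N\Big(\langle p_i,q_i-q_{i-1}\rangle-\frac1NK(q_i,p_i)\Big).
\]
Its partial derivatives are
\begin{equation}\label{E:grad}
\begin{aligned}
\partial_{p_i}f&=q_i-q_{i-1}-\tfrac1N\,\partial_pK(q_i,p_i),&&\qquad1\leq i\leq N,\\
\partial_{q_i}f&=p_i-p_{i+1}-\tfrac1N\,\partial_qK(q_i,p_i),&&\qquad1\leq i\leq N-1,
\end{aligned}
\end{equation}
and Euler's identity $\langle p,\partial_pK\rangle=2K$ gives
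\begin{equation}\label{E:euler}
\frac1N\sum_{i=1}^NK(q_i,p_i)=f-\langle\bp,\partial_{\bp}f\rangle.
\end{equation}

Clearly $f(\cdot,0)=0$. For $\bar q_i:=iy/N$ we have $f(\bar\bq,\cdot)\leq L^2/2$ by \eqref{E:line}. So Lemma \ref{L:saddle} provides a sequence with $f\leq L^2/2$ and $\nabla f\to0$. Along it, \eqref{E:K} and \eqref{E:euler} give
\[
|\bp|^2/(CN)\leq L^2/2+|\bp|\,|\nabla f|.
\]
Thus $\bp$ stays bounded, and then so does $\bq$ by the first line of \eqref{E:grad}. A limit point of the sequence is a critical point $(\bq,\bp)$ of $f$, and by \eqref{E:euler} it satisfies
\begin{equation}\label{E:energy}
\frac1N\sum_{i=1}^NK(q_i,p_i)\leq L^2/2.
\end{equation}

\step{2} We let $N\to\infty$.

At the critical point the expressions \eqref{E:grad} vanish. So \eqref{E:K} and \eqref{E:energy} give
\[
\min_i|p_i|^2\leq CL^2/2,\qquad\sum_{i=1}^{N-1}|p_{i+1}-p_i|\leq CL^2/2.
\]
Hence the $p_i$ are bounded independently of $i$ and $N$. By \eqref{E:K} and \eqref{E:grad} again, all increments $q_i-q_{i-1}$ and $p_{i+1}-p_i$ are $O(1/N)$.

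Let $\zeta_N:[0,1]\to\R^{2n}$ be the polygon with vertices $\zeta_N(i/N)=(q_i,p_i)$, where $p_0:=p_1$. These polygons are uniformly bounded and uniformly Lipschitz. For $2\leq i\leq N$ the velocity on the $i$-th edge is
\[
\big(\partial_pK(q_i,p_i),\,-\partial_qK(q_{i-1},p_{i-1})\big)=X_K(\zeta_N(t))+O(1/N).
\]
The first edge lasts only for time $1/N$, so uniformly in $t\in[0,1]$,
\[
\zeta_N(t)=\zeta_N(0)+\int_0^tX_K(\zeta_N(s))\,ds+O(1/N).
\]
By Arzel\`a--Ascoli a subsequence converges uniformly to a trajectory $\zeta=(q,p)$ of $X_K$ with $q(0)=0$ and $q(1)=y$. The function $K$ is constant along $\zeta$. Write its value as $\ell^2/2$ with $\ell\geq0$. Passing to the limit in \eqref{E:energy} gives $\ell\leq L$. Moreover $\ell>0$, for otherwise $p\equiv0$ and $q$ would be constant.

\step{3} We check that $\zeta$ never meets the modified region.

As long as $q$ has not left $U$, the curve $\zeta$ is a trajectory of $X_H$. During that time $\|\dot q\|\leq A\ell$ by \eqref{E:rescale} and \eqref{E:A}, and so $|q(t)|=d(x,q(t))\leq AL$. Hence $q$ never reaches $\partial U$. Now \eqref{E:rescale} turns $\zeta$ into a Reeb chord from $x$ to $y$ with action $\ell\leq L=A\,d(x,y)$. \qed

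\section{Coarse minimality yields uniform quasi-geodesics}\label{S:QG}

From now on the Reeb flow is coarsely minimal with constant $T$. Put $B:=2T+4A^2T$.

\begin{lemma}\label{L:QG}
For all $z\in\Stilde$ and $s<t$ we have $\ t-s\leq A\,d\big(\gamma_z(s),\gamma_z(t)\big)+B$.
\end{lemma}

\begin{proof}
We may assume $s=0$. Write $\delta(z,t):=d(\gamma_z(0),\gamma_z(t))$, and choose a minimizing chord $\gamma_z|_{[s',t']}$ with $|s'|\leq T$ and $|t-t'|\leq T$. Its end points are within $AT$ of $\gamma_z(0)$ and $\gamma_z(t)$ respectively. Either they coincide, or Proposition \ref{P:chord} bounds its action $t'-s'$ by $A$ times their distance. Accordingly,
\[
\text{(a)}\quad\delta(z,t)\leq2AT\qquad\text{or}\qquad\text{(b)}\quad t\leq A\big(\delta(z,t)+2AT\big)+2T.
\]
Both conditions are closed in $(z,t)$, and together they imply $t\leq B$. Since $\Stilde\times(B,\infty)$ is connected, one of them holds on all of this set. It cannot be (a), because $\delta(z,t)\leq At$ and $\delta$ is unbounded by Proposition \ref{P:chord}. So (b) holds for $t>B$, which gives the claim. For $t\leq B$ the claim is trivial.
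\end{proof}

\section{The shadowing map}\label{S:shadow}

We need the following case of Morse's Lemma \cite{Morse}. The proof is the classical one, as in \cite[Section 5.9]{Thurston}.

\begin{lemma}\label{L:morse}
There is $R>0$ such that $r_v\leq R$ along every Reeb chord $\gamma_z|_{[a,b]}$ whose end points lie on a geodesic $c_v$.
\end{lemma}

\begin{proof}
Define $\rho>0$ by $\cosh\rho=2A^2$. Let $(s,t)$ be a component of the subset of $[a,b]$ where $r_v\circ\gamma_z>\rho$. Then $r_v\circ\gamma_z=\rho$ at $s$ and $t$. In between, $h_v\circ\gamma_z$ changes at rate at most $A/\cosh\rho=1/(2A)$, by (P2). So Lemma \ref{L:QG} and (P1) give
\[
t-s\leq A\Big(2\rho+\frac{t-s}{2A}\Big)+B,
\]
that is, $(t-s)/2\leq2A\rho+B$. As $\gamma_z$ has speed at most $A$, we can take $R:=\rho+A(2A\rho+B)$.
\end{proof}

Put $\tau:=A(2R+1)+B$.

\begin{definition}
A vector $v\in S_g\Mtilde$ \textbf{shadows} a point $z\in\Stilde$ if for all $t\in\R$
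\begin{equation}\label{E:shadow}
r_v(\gamma_z(t))\leq R\qquad\text{and}\qquad h_v(\gamma_z(t+\tau))-h_v(\gamma_z(t))\geq1.
\end{equation}
\end{definition}

This is a closed condition on $(z,v)$. It is invariant under deck transformations, and it depends only on the trajectories of $z$ and $v$.

The second inequality in \eqref{E:shadow} only fixes the orientation. Indeed, $d(\gamma_z(t),\gamma_z(t+\tau))\geq2R+1$ by Lemma \ref{L:QG}. So if $r_v\circ\gamma_z\leq R$, then by (P1) the difference in \eqref{E:shadow} has absolute value at least $1$ for all $t$, and by continuity its sign is constant. Thus
\begin{equation}\label{E:criterion}
r_v\circ\gamma_z\leq R\ \text{ on }\R\quad\text{and}\quad h_v(\gamma_z(\tau))\geq h_v(\gamma_z(0))\qquad\Longrightarrow\qquad v\text{ shadows }z.
\end{equation}

\begin{proposition}\label{P:shadow}
For each $z\in\Stilde$, the vectors that shadow $z$ form exactly one trajectory of the geodesic flow. Each $v\in S_g\Mtilde$ shadows some $z\in\Stilde$.
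\end{proposition}

We thus obtain a surjection from Reeb trajectories in $\Stilde$ to geodesic trajectories in $S_g\Mtilde$. Following \cite{BdP} we call it the \textbf{shadowing map}.

\begin{proof}
\emph{Existence.} For $k\in\N$ take a geodesic through $\gamma_z(-k)$ and $\gamma_z(k)$, and let $v_k$ be a unit tangent vector to it at the point nearest to $\gamma_z(0)$. By Lemma \ref{L:morse}, $r_{v_k}\circ\gamma_z\leq R$ on $[-k,k]$. In particular $d(\pi(v_k),\pi(z))\leq R$, so the $v_k$ have a limit point $v$, and $r_v\circ\gamma_z\leq R$ on $\R$. By \eqref{E:criterion}, $v$ or $-v$ shadows $z$.

\emph{Uniqueness.} Suppose $v$ and $w$ both shadow $z$. By \eqref{E:shadow} the continuous function $h_w\circ\gamma_z$ is onto $\R$. So each point of $c_w$ is within $R$ of $\gamma_z$, and hence within $2R$ of $c_v$. By (P3), $c_w(t)=c_v(s\pm t)$. The second inequality in \eqref{E:shadow} excludes the minus sign.

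\emph{Surjectivity.} Given $v$ and $k\geq1$, Proposition \ref{P:chord} provides a Reeb chord $\gamma_{z_k}|_{[a_k,b_k]}$ from $c_v(-k)$ to $c_v(k)$. By Lemma \ref{L:morse}, $r_v\leq R$ along it. On $[a_k,b_k]$ the function $h_v\circ\gamma_{z_k}$ is $A$-Lipschitz and runs from $-k$ to $k$. Shift time so that its last zero in this interval is at $0$. Then
\[
a_k\leq-k/A,\qquad b_k\geq k/A,\qquad h_v\circ\gamma_{z_k}\geq0\ \text{ on }[0,b_k],\qquad d(\pi(z_k),\pi(v))\leq R.
\]
So the $z_k$ have a limit point $z$. It satisfies $r_v\circ\gamma_z\leq R$ on $\R$ and $h_v(\gamma_z(\tau))\geq0=h_v(\gamma_z(0))$. By \eqref{E:criterion}, $v$ shadows $z$.
\end{proof}

\section{Proof of the main result}\label{S:main}

We now prove Theorem \ref{T:intro} in its precise form.

\begin{theorem}\label{T:main}
Let $(M,g)$ be a closed Riemannian manifold with negative sectional curvature, and let $S\subset T^*M$ be a fiberwise star-shaped hypersurface with coarsely minimal Reeb flow. Then there are a continuous surjection $F:S\to S_gM$ and a continuous function $\T:\R\times S\to\R$ such that each $\T(\cdot,z)$ is an increasing homeomorphism of $\R$ and
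\begin{equation}\label{E:conj}
F\big(\phi^t_S(z)\big)=\phi_g^{\T(t,z)}\big(F(z)\big)\qquad\forall\,t\in\R,\ z\in S.
\end{equation}
The map $F$ is a homeomorphism if and only if the Reeb flow is divergent.
\end{theorem}

\begin{proof}
For $z\in\Stilde$ and $v\in S_g\Mtilde$ set
\[
m(z,v):=\frac1\tau\int_0^\tau h_v(\gamma_z(s))\,ds.
\]
This function is continuous and invariant under deck transformations, and $m(z,\phi^s_g(v))=m(z,v)-s$.

\step{1} We define $F$ and show that it is continuous.

By Proposition \ref{P:shadow}, for each $z\in\Stilde$ there is exactly one $v$ which shadows $z$ and satisfies $m(z,v)=0$. Call it $\Ftilde(z)$. Both conditions are closed and invariant under deck transformations, so $\Ftilde$ has closed graph and is equivariant. Since $m(z,v)=0$, the function $h_v\circ\gamma_z$ vanishes somewhere in $[0,\tau]$. At that time $\gamma_z$ is within $R$ of $\pi(v)$, and therefore
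\begin{equation}\label{E:bounded}
d\big(\pi(z),\pi(\Ftilde(z))\big)\leq R+A\tau.
\end{equation}
So $\Ftilde$ maps compact sets into compact sets. Having closed graph, it is continuous, and it descends to a continuous map $F:S\to S_gM$.

\step{2} We prove \eqref{E:conj} and surjectivity.

For $z\in\Stilde$ and $v=\Ftilde(z)$ put
\[
\T(t,z):=m\big(\phi^t_S(z),v\big)=\frac1\tau\int_t^{t+\tau}h_v(\gamma_z(s))\,ds.
\]
This function is continuous and invariant under deck transformations, so it descends to $\R\times S$. The vector $w=\phi_g^{\T(t,z)}(v)$ shadows $\phi^t_S(z)$ and satisfies $m(\phi_S^t(z),w)=0$. Hence $w=\Ftilde(\phi^t_S(z))$, which proves \eqref{E:conj} for $\Ftilde$ and for $F$. Moreover $\T(0,z)=0$, and by \eqref{E:shadow}
\[
\partial_t\T(t,z)=\frac{h_v(\gamma_z(t+\tau))-h_v(\gamma_z(t))}{\tau}\geq\frac1\tau.
\]
Thus $\T(\cdot,z)$ is an increasing homeomorphism of $\R$, and $\Ftilde$ maps each Reeb trajectory bijectively onto the geodesic trajectory that shadows it. As the shadowing map is surjective, so are $\Ftilde$ and $F$. It also follows that $\Ftilde$ is injective if and only if the shadowing map is.

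\step{3} We characterize when $F$ is a homeomorphism.

Let $z,z'\in\Stilde$, and put $v=\Ftilde(z)$, $v'=\Ftilde(z')$. By \eqref{E:bounded} and Step 2 we have $d(\gamma_z(t),c_v(\T(t,z)))\leq R+A\tau$ for all $t$. So $d_H(\gamma_z(I),c_v(I))<\infty$ for both half-lines $I$ in Definition \ref{D:div}, and likewise for $z'$ and $v'$. Hence $z$ and $z'$ are bi-asymptotic if and only if $d_H(c_v(I),c_{v'}(I))<\infty$ for both $I$. By (P3), and because opposite rays of a geodesic have infinite Hausdorff distance, this happens if and only if $v$ and $v'$ lie on the same trajectory. Thus divergence is equivalent to injectivity of the shadowing map, and so to injectivity of $\Ftilde$.

If $\Ftilde$ is injective, then so is $F$ by equivariance. Conversely, let $F$ be injective and $\Ftilde(z)=\Ftilde(z')$. Then $z'=\Delta z$ for a deck transformation $\Delta$. It fixes $\Ftilde(z)$, so it is the identity and $z'=z$. Therefore the Reeb flow is divergent if and only if $F$ is a bijection. A continuous bijection between compact Hausdorff spaces is a homeomorphism, and the theorem follows.
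\end{proof}

\end{document}
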